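\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\tha}{\tfrac12}
\newcommand{\e}[1]{\mathrm{e}\!\left(#1\right)}
\newcommand{\Drat}{D_{\mathrm{rat}}}
\newcommand{\Dirr}{D_{\mathrm{irr}}}
\newcommand{\Leb}{\mathrm{Leb}}
\numberwithin{equation}{section}

\title{An Elementary Proof of the Tail Estimates\\ for Quadratic Weyl Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

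\begin{abstract}
Let $S_N(x;c,\alpha)=\sum_{n=1}^N\exp\{2\pi i((\frac12n^2+cn)x+\alpha n)\}$, where $x$ is random with an absolutely continuous law. Cellarosi, Griffin and Osman found the tail of the limiting distribution of $\frac1N|S_N\overline{S_{\lfloor bN\rfloor}}|$ at height $R^2$ with a relative error $O_\varepsilon(R^{-2+\varepsilon})$, both for $c=\alpha=0$ and for $(c,\alpha)\notin\Q^2$. We give a short proof, which also removes the $\varepsilon$ and has explicit constants. Up to a uniformly bounded error, the product of the two sums is an explicit function of a rational approximation to $x$, and so the tail is found by counting fractions. The argument uses no theta functions and no smoothing of the cut-off.
\end{abstract}

\tableofcontents

\section{Introduction}

With the notation $\e{x}=e^{2\pi ix}$, the quadratic Weyl sum of real length $M\geq0$ is
\begin{align}
S_M(x)=S_M(x;c,\alpha)=\sum_{0<n\leq M}\e{\left(\tha n^2+cn\right)x+\alpha n}.
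\end{align}
The real parameters $c,\alpha$ are given, and $x$ is drawn from an absolutely continuous probability measure $\lambda$ on $\R$. As the integer $N$ tends to infinity, $N^{-1/2}|S_N|$ has a limiting distribution. The mass that it gives to $(R,\infty)$ decays like a power of $R$ which depends on the parameters.
\begin{itemize}
\item In the \emph{rational case} $c=\alpha=0$, this mass is asymptotic to $\frac{4\log2}{\pi^2}R^{-4}$. See Jurkat and Van Horne \cite{JvH} and Marklof \cite{Marklof}.
\item In the \emph{irrational case} $(c,\alpha)\notin\Q^2$, it equals $\frac{6}{\pi^2}R^{-6}(1+O(R^{-12/31}))$. See Cellarosi and Marklof \cite{CM}.
\end{itemize}
Cellarosi, Griffin and Osman \cite{CGO} reduced the relative error to $O_\varepsilon(R^{-2+\varepsilon})$ in both cases. Their method was carried over to the other rational pairs by Cellarosi and Osman \cite{CO}. Recently Griffin, Marklof and Osman \cite{GMO} obtained tail asymptotics for smoothly truncated sums in several variables. We shall prove the following.

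\begin{theorem}\label{thm-b=1}
As $R\to\infty$,
\begin{align}
\lim_{N\to\infty}\lambda\left\{x:\frac{|S_N(x)|}{\sqrt N}>R\right\}=
\begin{cases}
\dfrac{4\log2}{\pi^2R^4}\left(1+O(R^{-2})\right)&\text{if $c=\alpha=0$,}\\[2ex]
\dfrac{6}{\pi^2R^6}\left(1+O(R^{-2})\right)&\text{if $(c,\alpha)\notin\Q^2$.}
\end{cases}
\end{align}
\end{theorem}

The main result of \cite{CGO} (Theorems 1.5 and 1.6 therein) is more general, as it concerns two sums of different lengths. Fix $b\geq1$ and put
\begin{align}
P_N(x)=\left|\tfrac1NS_N(x)\overline{S_{bN}(x)}\right|,\qquad
F_s(u,v)=\int_0^s\e{\tha ut^2+vt}\de t,\qquad \Phi=|F_1F_b|.
\end{align}
Here $S_{bN}=S_{\lfloor bN\rfloor}$. The leading constants are
\begin{align}
\Drat(b)=\int_\R\Phi(u,0)^2\,\de u,\qquad \Dirr(b)=\iint_{\R^2}\Phi(u,v)^3\,\de u\,\de v.\label{def-D}
\end{align}
In \cite{CGO} the same integrals are written in the variables $(\phi,w)\in(0,\pi)\times\R$, where $u=\cot\phi$ and $v=-w/\sin\phi$. Theorem \ref{thm-b=1} is the case $b=1$ of our two main theorems.

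\begin{theorem}\label{thm-rat}
Let $c=\alpha=0$ and $b\geq1$. For every $R\geq2^{17}\sqrt b$ the limit below exists, and
\begin{align}
\lim_{N\to\infty}\lambda\{P_N>R^2\}=\frac{2\Drat(b)}{\pi^2R^4}\left(1+O(bR^{-2})\right)
\end{align}
with implied constant $2^{37}$. Moreover $\Drat(1)=2\log2$, and for $b>1$
\begin{align}
\Drat(b)=2b\coth^{-1}(b)+\tha\log(b^2-1)+\tfrac{b^2}{2}\log\left(1-b^{-2}\right).\label{Drat-formula}
\end{align}
\end{theorem}

\begin{theorem}\label{thm-irr}
Let $(c,\alpha)\notin\Q^2$ and $b\geq1$. For every $R\geq2^{17}\sqrt b$ the limit below exists, and
\begin{align}
\lim_{N\to\infty}\lambda\{P_N>R^2\}=\frac{2\Dirr(b)}{\pi^2R^6}\left(1+O(bR^{-2})\right)
\end{align}
with implied constant $2^{37}$. Moreover $\Dirr(1)=3$.
\end{theorem}

The proof in \cite{CGO} first lets $N\to\infty$, which turns $P_N$ into a product of theta functions on a homogeneous space. For a sharp cut-off the series defining these functions do not converge absolutely. The cut-off is therefore decomposed dyadically, the pieces are estimated in a scale of norms and reassembled by union bounds, and three parameters are optimised.

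We keep $N$ finite and the cut-off sharp. Let $a/q$ be a Dirichlet approximation to $x$, and let $r=q/N$. Then $N^{-1/2}|S_{sN}|$ equals $r^{-1/2}|F_s|+O(r^{1/2})$ for $s=1,b$. When the two expressions are multiplied, the powers of $r$ cancel in the cross terms, so that
\begin{align}
P_N=\Phi/r+O(b)\qquad\text{for all $x$ and all $N$}\label{idea}
\end{align}
(Corollary \ref{cor-product}). For large $T$, different fractions contribute disjoint pieces to the set $\{\Phi/r>T\}$, and the measure of this set converges to a constant times an \emph{exact} power of $T$ (Lemmata \ref{lem-sandwich} and \ref{lem-measure}). It remains to take $T=R^2\pm O(b)$.

The approximation of a single sum behind \eqref{idea} is classical. It belongs to the work of Fiedler, Jurkat and K\"orner \cite{FJK} (see also Vaughan \cite{Vaughan}), and we include a complete proof. The idea of studying the value distribution through such expansions is due to Jurkat and Van Horne \cite{JvH}, who treated $|S_N(x;0,0)|$. Our contribution is to observe that \eqref{idea} and one lattice point count give the whole of the main result of \cite{CGO}. Beyond textbook facts, we quote only the existence of a limiting distribution \cite{Cellarosi,CM}. It is used once, to know that an upper and a lower limit agree, after both have been estimated.

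\begin{remark}
According to Remark 1.8 of \cite{CGO}, the value $\varepsilon=0$ cannot be reached. Theorems \ref{thm-rat} and \ref{thm-irr} show that this restriction comes from the smoothing method only. We do not claim that the error $O(R^{-2})$ is best possible.
\end{remark}

\section{Preliminaries}

\subsection{Oscillatory integrals}
Let $w$ and $H$ be $C^1$ functions on a compact interval $I$, with $w$ real and monotone. Integration by parts gives
\begin{align}
\left|\int_Iw(t)H'(t)\,\de t\right|\leq4\max_I|w|\,\max_I|H|.\label{parts}
\end{align}
This yields van der Corput's standard estimates in the following form, where $1/0=\infty$.

\begin{lemma}\label{lem-osc}
For every compact interval $I$ and all $u,v\in\R$,
\begin{align}
\left|\int_I\e{\tha ut^2+vt}\de t\right|\leq\min\left\{|I|,\ \frac{1}{\min_{t\in I}|ut+v|},\ \frac{4}{\sqrt{|u|}}\right\}.\label{osc}
\end{align}
Consequently
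\begin{align}
\Phi(u,v)\leq\min\left\{b,\ \frac{16}{|u|},\ \frac{32b}{|v|}\right\}.\label{Phi-bound}
\end{align}
\end{lemma}
\begin{proof}
The first bound in \eqref{osc} is trivial. The second is \eqref{parts} with $w=(ut+v)^{-1}$ and $H=\frac1{2\pi i}\e{\tha ut^2+vt}$. For the third, the part of $I$ where $|ut+v|<|u|^{1/2}$ has length at most $2|u|^{-1/2}$. The rest consists of at most two intervals, and the second bound applies to each.

The first two bounds in \eqref{Phi-bound} follow at once. If $|v|\leq2b|u|$, the second of them implies the third. If $|v|>2b|u|$, then $|ut+v|\geq|v|/2$ on $[0,b]$, so that $\Phi\leq|F_b|\leq2/|v|$.
\end{proof}

\subsection{Coordinates near a fraction}
All fractions $a/q$ are in lowest terms with $q\geq1$. We say that $a/q$ is a \emph{$Q$-approximant} of $x$ if $q\leq Q$ and $|qx-a|\leq1/Q$. By Dirichlet's theorem, one exists for every $x$ and every real $Q\geq1$. We shall also use the trivial bound
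\begin{align}
\#\{a/q\in I:\ q\leq Y\}\leq(|I|+1)Y^2,\label{count}
\end{align}
valid for every interval $I$ and every $Y>0$.

We represent $\T=\R/\Z$ by $(-\tha,\tha]$. The coordinates of $x$ relative to $a/q$ are
\begin{align}
\beta=x-\frac aq,\qquad \theta\equiv q(\alpha+cx)+\frac{aq}2\pmod 1,\qquad\theta\in(-\tha,\tha],\label{coord-1}
\end{align}
and their versions at scale $N$ are
\begin{align}
r=q/N,\qquad u=N^2\beta,\qquad v=\theta/r.\label{coord-2}
\end{align}

\section{Limit theorems}

\subsection{Equidistribution of fractions}
The two cases differ in the way $\theta$ is distributed. Let $\nu=\frac23\delta_0+\frac13\delta_{1/2}$ in the rational case, and let $\nu$ be Lebesgue measure on $\T$ in the irrational case. On $\R\times[0,\infty)\times\T$ define
\begin{align}
\de\Lambda=\frac6{\pi^2}\,r\,\de x\,\de r\,\de\nu(\theta).
\end{align}

\begin{lemma}\label{lem-equi}
Fix $u\in\R$. To each fraction $a/q$ attach the point $x=a/q+u/N^2$ and its coordinates $r,\theta$. If $f$ is a bounded, compactly supported Borel function which is continuous $\Lambda$-almost everywhere, then
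\begin{align}
\lim_{N\to\infty}\frac1{N^2}\sum_{a/q}f(x,r,\theta)=\int f\,\de\Lambda.\label{equi}
\end{align}
\end{lemma}
\begin{proof}
By the Portmanteau theorem we may assume that $f$ is continuous. By \eqref{count}, only $O(N^2)$ terms are nonzero. Replacing $u$ by $0$ moves $x$ by $u/N^2$ and $\theta$ by $cru/N$, so we may assume that $u=0$. By uniform approximation it is then enough to prove \eqref{equi} for $f=\mathbf 1_I(x)\mathbf 1_{[0,r_0]}(r)\e{k\theta}$, where $I$ is a bounded interval and $k\in\Z$.

Since $a$ and $q$ are not both even, $aq\equiv a+q+1\pmod2$. Hence
\[
\e{k\theta}=(-1)^k\e{\sigma a+\tau q},\qquad\text{where }(\sigma,\tau)=k\left(c+\tha,\alpha+\tha\right).
\]
Let $\Delta$ be the triangle $\{(p,r):0<r\leq r_0,\ p/r\in I\}$, of area $|\Delta|=\tha|I|r_0^2$. M\"obius inversion turns the normalised sum in \eqref{equi} into
\[
(-1)^k\sum_{d\geq1}\frac{\mu(d)}{N^2}\sum_{(a,q)\in d\Z^2\cap N\Delta}\e{\sigma a+\tau q}.
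\]
The inner sum has $O(N^2/d^2)$ terms, uniformly in $d$ and $N$, so we may pass to the limit for each $d$ separately. If $(d\sigma,d\tau)\in\Z^2$, the inner sum is $|\Delta|N^2/d^2+O(N)$. Otherwise it is $O(N)$, as one sees by summing geometric series along rows or along columns. The limit is therefore $|\Delta|\gamma_k$, where
\[
\gamma_k=(-1)^k\sum_{d\geq1,\ (d\sigma,d\tau)\in\Z^2}\frac{\mu(d)}{d^2}.
\]
In the irrational case $\gamma_0=6/\pi^2$, and the sum is empty for $k\neq0$. In the rational case $\gamma_k=6/\pi^2$ for even $k$, and $\gamma_k=-\sum_{2\mid d}\mu(d)d^{-2}=2/\pi^2$ for odd $k$. Thus $\gamma_k=\frac6{\pi^2}\int\e{k\theta}\de\nu$ in all cases, as required.
\end{proof}

\subsection{Existence of the limiting distribution}
The following result is the only one we take from the literature on Weyl sums.

\begin{theorem}[\cite{Cellarosi}, Main Theorem; \cite{CM}, Theorem 1.3]\label{thm-exist}
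Let $c=\alpha=0$ or $(c,\alpha)\notin\Q^2$, let $x$ have an absolutely continuous law $\lambda$, and let $0<t\leq1$. Then $N^{-1/2}(|S_{tN}|,|S_N|)$ converges in law as $N\to\infty$.
\end{theorem}

The two papers treat the rational and the irrational case respectively, and prove that all finite-dimensional distributions of the linearly interpolated sums converge. In \cite{Cellarosi} the sums start at $n=0$ and $\lambda$ is carried by $[0,1]$. The form above follows because interpolation and the shift of the index change a sum by $O(1)$, and because $|S_M(x;0,0)|$ is even and $2$-periodic in $x$. Taking $t=1/b$ and $\lfloor bN\rfloor$ in place of $N$, we see that $P_N$ converges in law.

\section{Growth near a fraction}\label{section-growth}

In this section $c$ and $\alpha$ are arbitrary real numbers. Our aim is to prove \eqref{idea}.

\subsection{Summation by parts}
Take any $x$, any fraction $a/q$ and any $M\geq0$. With $\beta,\theta$ as in \eqref{coord-1}, the $n$-th term of $S_M(x)$ is $g(n)h(n)$, where
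\[
g(n)=\e{\frac{an^2}{2q}+\Big(\alpha+cx-\frac\theta q\Big)n},\qquad h(t)=\e{\tha\beta t^2+\frac{\theta t}q}.
\]
We have $g(n+k)=g(n)g(k)\e{ank/q}$, and $g(q)=1$ by the choice of $\theta$. So $g$ has period $q$, and the Gauss sums $G_m=\frac1q\sum_{n=1}^qg(n)\e{-mn/q}$ satisfy
\[
|G_m|^2=\frac1{q^2}\sum_{k=1}^qg(k)\e{-\frac{mk}q}\sum_{n=1}^q\e{\frac{ank}q}=\frac1q\qquad(m\in\Z).
\]
The function
\[
A(t)=\sum_{0<n\leq t}g(n)-G_0t\qquad(t\geq0)
\]
also has period $q$. Its Fourier series $\sum_mA_m\e{mt/q}$ converges in $L^2[0,M]$. We have $|A_0|\leq\|A\|_\infty$, and integration by parts gives $A_m=qG_m/(2\pi im)$ for $m\neq0$. By Abel summation,
\[
S_M(x)-G_0\int_0^Mh\,\de t=h(M)A(M)-\int_0^Mh'A\,\de t=h(M)A(M)-\sum_{m\in\Z}A_mJ_m,
\]
where $J_m=\int_0^Mh'(t)\e{mt/q}\de t$. Since $|J_0|\leq2$, we obtain
\begin{align}
\left|S_M(x)-G_0\int_0^Mh\,\de t\right|\leq3\|A\|_\infty+\frac{\sqrt q}{2\pi}\sum_{m\neq0}\frac{|J_m|}{|m|}.\label{basic}
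\end{align}

To estimate $J_m$, put $\psi(t)=q\beta t+\theta$ and $h_m(t)=h(t)\e{mt/q}$. Then
\[
J_m=\frac{2\pi i}q\int_0^M\psi\,h_m\,\de t,\qquad h_m'=\frac{2\pi i}q(\psi+m)h_m.
\]
Let $L\geq q|\beta|M+\tha$, so that $|\psi|\leq L$ on $[0,M]$. We apply \eqref{parts} in two ways. First take $w=\psi/(\psi+m)$, which is monotone when $|m|>L$, and $H=h_m$. Then take $w=\psi$ and $H(t)=\int_0^th_m$, which is bounded by $4|\beta|^{-1/2}$ by Lemma \ref{lem-osc}. This gives
\begin{align}
|J_m|\leq\frac{4L}{|m|-L}\quad\text{for }|m|>L,\qquad\qquad |J_m|\leq\frac{32\pi L}{q\sqrt{|\beta|}}\quad\text{for all }m.\label{J-bounds}
\end{align}

\subsection{Incomplete Gauss sums}
It remains to bound $A$. The estimate $\|A\|_\infty=O(\sqrt q)$ goes back to Hardy and Littlewood \cite{HL}. We deduce it from \eqref{basic} itself.

\begin{lemma}\label{lem-Gauss}
For every fraction $a/q$, all $c,\alpha\in\R$ and $0\leq M\leq q$, we have $|S_M(a/q;c,\alpha)|\leq10^4\sqrt q$. Consequently $\|A\|_\infty\leq10001\sqrt q$.
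\end{lemma}
\begin{proof}
For each $q$ the first assertion implies the second, because $\sum_{0<n\leq t}g(n)=S_t(a/q;0,\alpha+cx-\theta/q)$ and $|G_0t|\leq\sqrt q$ for $0\leq t\leq q$.

We prove the first assertion by induction on the denominator. Let $x=a_0/q_0$ and $M\leq q_0$. The bound is trivial if $q_0<16$. Otherwise let $a/q$ be a $\frac{q_0}{16}$-approximant of $x$. Since $q<q_0$, we have $a/q\neq x$. Hence
\[
\sqrt q\leq\tfrac14\sqrt{q_0},\qquad \frac1{q_0}\leq q|\beta|\leq\frac{16}{q_0},
\]
and we may use \eqref{basic} and \eqref{J-bounds} with $L=17$. There are four contributions to $|S_M(x)|$.
\begin{itemize}
\item By the induction hypothesis, $3\|A\|_\infty\leq30003\sqrt q\leq7501\sqrt{q_0}$.
\item By Lemma \ref{lem-osc}, $|G_0\int_0^Mh\,\de t|\leq4(q|\beta|)^{-1/2}\leq4\sqrt{q_0}$.
\item By the second bound in \eqref{J-bounds}, the terms with $0<|m|\leq34$ contribute at most $32\cdot17\,(q|\beta|)^{-1/2}\sum_{m=1}^{34}\frac1m\leq2300\sqrt{q_0}$.
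\item By the first bound in \eqref{J-bounds}, $|J_m|\leq136/|m|$ for $|m|>34$. These terms contribute at most $\frac4\pi\sqrt q\leq\sqrt{q_0}$.
\end{itemize}
The total is less than $10^4\sqrt{q_0}$.
\end{proof}

\subsection{Approximation of the product}

\begin{prop}[cf.\ \cite{FJK,Vaughan}]\label{prop-FJK}
If $q|\beta|M\leq\frac14$, then
\begin{align}
\left|S_M(x)-G_0\int_0^M\e{\tha\beta t^2+\frac{\theta t}q}\de t\right|\leq2^{15}\sqrt q,\qquad\text{where }|G_0|=q^{-1/2}.
\end{align}
\end{prop}
\begin{proof}
With $L=\frac34$, \eqref{J-bounds} gives $|J_m|\leq12/|m|$ for all $m\neq0$. By Lemma \ref{lem-Gauss}, the right-hand side of \eqref{basic} is at most $(30003+2\pi)\sqrt q$.
\end{proof}

From now on we write
\begin{align}
Q=4bN,\qquad E=2^{33}b.
\end{align}

\begin{cor}\label{cor-product}
If $a/q$ is a $Q$-approximant of $x$, then $\left|P_N(x)-\Phi(u,v)/r\right|\leq E$.
\end{cor}
\begin{proof}
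For $s\in\{1,b\}$, Proposition \ref{prop-FJK} applies with $M=sN$, and its integral equals $NF_s(u,v)$. Thus
\[
\left|\frac{|S_{sN}(x)|}{\sqrt N}-\frac{|F_s(u,v)|}{\sqrt r}\right|\leq2^{15}\sqrt r.
\]
Multiply the two approximations. Since $|F_s|\leq s$ and $r\leq4b$, the resulting error is at most $2^{15}(1+b)+2^{30}\cdot4b\leq E$.
\end{proof}

\section{Tail approximations}

\subsection{The set of large values}
For $T\geq E$, and with the coordinates \eqref{coord-2} taken relative to $a/q$, let
\[
U_{N,a/q}(T)=\{x\in\R:\ \Phi(u,v)>Tr\},\qquad U_N(T)=\bigcup_{a/q}U_{N,a/q}(T).
\]
The union is over all fractions. By \eqref{Phi-bound}, and since $T\geq128b$,
\begin{align}
\Phi(u,\theta/r)>Tr\quad\Longrightarrow\quad r<1,\qquad r|u|<\frac1{8b},\qquad|\theta|<\frac14.\label{support}
\end{align}

\begin{lemma}\label{lem-sandwich}
For $T\geq E$ the union defining $U_N(T)$ is disjoint. For $T\geq2E$,
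\begin{align}
U_N(T+E)\subseteq\{P_N>T\}\subseteq U_N(T-E).
\end{align}
\end{lemma}
\begin{proof}
Let $x\in U_{N,a/q}(T)$. By \eqref{support}, $q<Q/2$ and $|qx-a|=r|u|/N<1/(2Q)$. So $a/q$ is a $Q$-approximant of $x$. It is the only one, since any $Q$-approximant $a'/q'$ satisfies
\[
|aq'-a'q|\leq q'|qx-a|+q|q'x-a'|<1.
\]
This proves disjointness. It also shows that $x\in U_N(T)$ if and only if $\Phi(u,v)/r>T$ for some $Q$-approximant of $x$. As every $x$ has a $Q$-approximant, both inclusions follow from Corollary \ref{cor-product}.
\end{proof}

Put $(\kappa,D)=(2,\Drat(b))$ in the rational case and $(\kappa,D)=(3,\Dirr(b))$ in the irrational case.

\begin{lemma}\label{lem-measure}
For every $T\geq E$ we have $\displaystyle\lim_{N\to\infty}\lambda(U_N(T))=\frac{2D}{\pi^2T^\kappa}$.
\end{lemma}
\begin{proof}
The claimed limit does not depend on $\lambda$. By approximation in $L^1(\R)$, we may therefore assume that the density $\lambda'$ is continuous and compactly supported. Define
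\[
f_u(x,r,\theta)=\lambda'(x)\,\mathbf 1\{r>0,\ \Phi(u,\theta/r)>Tr\}.
\]
We use disjointness, and substitute $x=a/q+u/N^2$ in the piece belonging to $a/q$:
\begin{align}
\lambda(U_N(T))=\int_\R\frac1{N^2}\sum_{a/q}f_u(x,r,\theta)\,\de u.\label{unfold}
\end{align}
By \eqref{support}, a nonzero term has $q<N\min\{1,|u|^{-1}\}$, and $a/q$ lies within distance $1$ of the support of $\lambda'$. So by \eqref{count} the integrand in \eqref{unfold} is $O(\min\{1,u^{-2}\})$, uniformly in $N$.

For fixed $u$, the function $f_u$ is bounded, has compact support, and vanishes for $|\theta|\geq\frac14$. It can be discontinuous only where $r=0$ or on the graph $r=\Phi(u,v)/T$, where $v=\theta/r$. These sets are $\Lambda$-null. Lemma \ref{lem-equi} and dominated convergence now give
\[
\lim_{N\to\infty}\lambda(U_N(T))=\frac6{\pi^2}\int_\R\int_\T\int_0^\infty\mathbf 1\{\Phi(u,\theta/r)>Tr\}\,r\,\de r\,\de\nu(\theta)\,\de u.
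\]
In the rational case only the atom $\theta=0$ contributes, and the limit is
\[
\frac6{\pi^2}\cdot\frac23\int_\R\int_0^{\Phi(u,0)/T}r\,\de r\,\de u=\frac{2\Drat(b)}{\pi^2T^2}.
\]
In the irrational case \eqref{support} lets us extend the $\theta$-integral to $\R$. The substitution $\theta=rv$ then gives
\[
\frac6{\pi^2}\iint_{\R^2}\int_0^{\Phi(u,v)/T}r^2\,\de r\,\de u\,\de v=\frac{2\Dirr(b)}{\pi^2T^3}.\qedhere
\]
\end{proof}

\subsection{Absence of atoms in the tail}
The two preceding lemmata contain the tail estimate, and Theorem \ref{thm-exist} shows that $\lambda\{P_N>T\}$ converges for all but countably many $T$. The only purpose of the next lemma is to remove this exceptional set.

\begin{lemma}\label{lem-atoms}
The limiting distribution of $P_N$ has no atom at any $T\geq2E$.
\end{lemma}
\begin{proof}
Fix $0<\delta<1$, and let $\mathcal F_\delta$ be the family of all entire functions
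\[
f(z)=\frac1N\,(S_NS_{bN})\Big(\frac aq+\frac z{qQ}\Big),\qquad N\geq1,\quad\delta Q\leq q\leq Q.
\]
This family is uniformly bounded on compact subsets of $\C$. Indeed, Proposition \ref{prop-FJK} with $\beta=0$ gives $S_M(a/q)=O(\sqrt N)$ for $M\leq bN$. For bounded $z$, the remaining factor $t\mapsto\e{(\tha t^2+ct)z/(qQ)}$ has supremum and total variation $O(1)$ on $[0,bN]$, so Abel summation applies. Moreover $r|u|=1/(4b)$ at $z=1$. Hence Corollary \ref{cor-product} and \eqref{Phi-bound} give
\begin{align}
|f(1)|\leq64b+E<T\qquad(f\in\mathcal F_\delta).\label{endpoint}
\end{align}

Let $\ell(f,\eta)=\Leb\{z\in[-1,1]:\ \big||f(z)|-T\big|<\eta\}$. We claim that $\sup_{f\in\mathcal F_\delta}\ell(f,\eta)\to0$ as $\eta\to0$. If not, there are $f_j\in\mathcal F_\delta$ and $\eta_j\to0$ with $\ell(f_j,\eta_j)\geq\ell_0>0$. By Montel's theorem, a subsequence converges locally uniformly to an entire function $f$, and $\ell(f,\eta)\geq\ell_0$ for all $\eta>0$. So the function $|f|^2$, which is real-analytic on $\R$, equals $T^2$ on a set of positive measure, and hence on all of $\R$. This contradicts \eqref{endpoint}.

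A bounded interval $I$ is covered by the intervals $|x-a/q|\leq1/(qQ)$ with $q\leq Q$. For each $q$, those that meet $I$ have total length $O_I(1/Q)$. Treating $q<\delta Q$ and $q\geq\delta Q$ separately, we get, uniformly in $N$,
\[
\Leb\{x\in I:\ |P_N(x)-T|<\eta\}=O_I\Big(\delta+\sup_{f\in\mathcal F_\delta}\ell(f,\eta)\Big).
\]
Let $\eta\to0$ and then $\delta\to0$. As $\lambda$ is finite and absolutely continuous, it follows that $\sup_N\lambda\{|P_N-T|<\eta\}\to0$ as $\eta\to0$. The Portmanteau theorem completes the proof.
\end{proof}

\section{Proof of the main theorems}

Let $R\geq2^{17}\sqrt b$, so that $R^2\geq2E$. Lemmata \ref{lem-sandwich} and \ref{lem-measure} give
\begin{align}
\frac{2D}{\pi^2(R^2+E)^\kappa}\leq\liminf_{N\to\infty}\lambda\{P_N>R^2\}\leq\limsup_{N\to\infty}\lambda\{P_N>R^2\}\leq\frac{2D}{\pi^2(R^2-E)^\kappa}.
\end{align}
The lower and upper limits agree by Theorem \ref{thm-exist} and Lemma \ref{lem-atoms}. For $0\leq y\leq\tha$ and $\kappa\in\{2,3\}$ we have $|(1\pm y)^{-\kappa}-1|\leq14y$. The limit is therefore $2D\pi^{-2}R^{-2\kappa}$, with a relative error of at most $14E/R^2\leq2^{37}bR^{-2}$.

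This proves the asymptotic formulae in Theorems \ref{thm-rat} and \ref{thm-irr}. It remains to evaluate the integrals \eqref{def-D}, which we do by Plancherel's theorem.

\subsection{The constant in the rational case}
Formula \eqref{Drat-formula} was obtained in \cite{CGO} with Mellin transforms. We use polar coordinates on the rectangle $[0,1]\times[0,b]$ instead. With $B=\sqrt{1+b^2}$, they give
\[
(F_1F_b)(u,0)=\int_0^B\e{\tha u\rho^2}\omega(\rho)\,\rho\,\de\rho,\qquad\omega(\rho)=\frac\pi2-\sum_{s=1,b}\mathbf 1_{\{\rho>s\}}\arccos\frac s\rho,
\]
where the sum has two terms even if $b=1$. By Plancherel's theorem in the variable $\tha\rho^2$, we have $\Drat(b)=\int_0^B\omega^2\rho\,\de\rho$.

Now $\omega(B)=0$, and $-\rho^2\omega'=\Omega'$ for $\Omega(\rho)=\sum_{s=1,b}\mathbf 1_{\{\rho>s\}}s\sqrt{\rho^2-s^2}$. Integrating by parts twice,
\[
\Drat(b)=\int_0^B\omega\,\Omega'\,\de\rho=-\int_0^B\omega'\,\Omega\,\de\rho
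=\int_1^B\frac{\de\rho}\rho+b^2\int_b^B\frac{\de\rho}\rho+b\int_b^B\Big(w+\frac1w\Big)\frac{\de\rho}\rho,
\]
where $w=\sqrt{(\rho^2-b^2)/(\rho^2-1)}$. If $b=1$, then $w=1$ and the total is $2\log2$. If $b>1$, the first two terms add up to $\frac{1+b^2}2\log(1+b^2)-b^2\log b$. In the third we substitute $\rho^2=(b^2-w^2)/(1-w^2)$, which gives
\[
b\int_0^{1/b}\Big(\frac2{1-w^2}-\frac{1+b^2}{b^2-w^2}\Big)\de w=2b\coth^{-1}(b)-\frac{1+b^2}2\log\frac{b^2+1}{b^2-1}.
\]
The sum of the three terms is \eqref{Drat-formula}. This completes the proof of Theorem \ref{thm-rat}.\qed

\subsection{The constant in the irrational case}
The value $\Dirr(1)=3$ is derived in \cite{CM} from results of Bykovskii and Rogovskaya on a Diophantine system. It can also be computed directly. Use cylindrical coordinates $t_j=y+\rho\cos(\phi+2\pi j/3)$, $j=0,1,2$, on $\R^3$. Then
\[
\sum_jt_j=3y,\qquad\tha\sum_jt_j^2=\tfrac32y^2+\tfrac34\rho^2,\qquad\de t_0\,\de t_1\,\de t_2=\tfrac{3\sqrt3}2\rho\,\de y\,\de\rho\,\de\phi.
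\]
Let $\omega(y,\rho)$ be the measure of the set of $\phi\in[0,2\pi)$ for which $t\in[0,1]^3$. The variables $(\tha\sum t_j^2,\sum t_j)$ have area element $\frac92\rho\,\de y\,\de\rho$, and in these variables $F_1^3$ is the Fourier transform of $\omega/\sqrt3$. Hence $\Dirr(1)=\frac32\iint\omega^2\rho\,\de y\,\de\rho$.

Write $\omega^2$ as an integral over two angles. By symmetry we may restrict them to $0\leq\phi\leq\phi'\leq\frac\pi3$ and multiply by $2\cdot6^2$. Put $\phi_1=\phi$ and $\phi_2=\frac\pi3-\phi'$. Both points lie in the cube exactly when $\rho\cos\phi_2\leq y\leq1-\rho\cos\phi_1$. The integral of $\rho\,\de y\,\de\rho$ over this region is $\frac16(\cos\phi_1+\cos\phi_2)^{-2}$. With $\phi_{1,2}=\sigma\pm\tau$ we obtain
\[
\Dirr(1)=18\iint_{\substack{\phi_1,\phi_2\geq0\\ \phi_1+\phi_2\leq\pi/3}}\frac{\de\phi_1\,\de\phi_2}{(\cos\phi_1+\cos\phi_2)^2}
=9\int_0^{\pi/6}\!\!\int_{-\sigma}^\sigma\frac{\de\tau\,\de\sigma}{\cos^2\sigma\cos^2\tau}=9\tan^2\frac\pi6=3.
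\]
This completes the proof of Theorem \ref{thm-irr}.\qed

\subsection{Comparison of the explicit constants}
The explicit statements in Section 8 of \cite{CGO} involve a function $K(b)\geq b$ and a parameter $0<\varepsilon\leq1$. Their thresholds for $R$ are at least $2^{38}K(b)^4\varepsilon^{-2}$, and their implied constants are at least $2^{41}K(b)^4\varepsilon^{-4}$. Ours are $2^{17}\sqrt b$ and $2^{37}b$, so Theorems \ref{thm-rat} and \ref{thm-irr} imply those statements as well. The numerical size of our constants comes almost entirely from Lemma \ref{lem-Gauss}, which we have not tried to optimise.

\begin{thebibliography}{10}

\bibitem{Cellarosi}
F.~Cellarosi.
\newblock Limiting curlicue measures for theta sums.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 47(2):466--497, 2011.

\bibitem{CGO}
F.~Cellarosi, J.~Griffin, and T.~Osman.
\newblock Improved tail estimates for the distribution of quadratic {W}eyl sums.
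\newblock arXiv:2203.06274.

\bibitem{CM}
F.~Cellarosi and J.~Marklof.
\newblock Quadratic {W}eyl sums, automorphic functions and invariance principles.
\newblock {\em Proc. Lond. Math. Soc.}, 113(6):775--828, 2016.

\bibitem{CO}
F.~Cellarosi and T.~Osman.
\newblock Heavy tailed and compactly supported distributions of quadratic {W}eyl sums with rational parameters.
\newblock arXiv:2210.09838.

\bibitem{FJK}
H.~Fiedler, W.~Jurkat, and O.~K\"orner.
\newblock Asymptotic expansions of finite theta series.
\newblock {\em Acta Arith.}, 32(2):129--146, 1977.

\bibitem{GMO}
J.~Griffin, J.~Marklof, and T.~Osman.
\newblock Limit laws for {S}iegel theta sums.
\newblock arXiv:2611.34514.

\bibitem{HL}
G.~H. Hardy and J.~E. Littlewood.
\newblock Some problems of {D}iophantine approximation. {II}.
\newblock {\em Acta Math.}, 37:193--239, 1914.

\bibitem{JvH}
W.~B. Jurkat and J.~W. Van~Horne.
\newblock On the central limit theorem for theta series.
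\newblock {\em Michigan Math. J.}, 29:65--77, 1982.
\newblock See also {\em Duke Math. J.}, 48:873--885, 1981.

\bibitem{Marklof}
J.~Marklof.
\newblock Limit theorems for theta sums.
\newblock {\em Duke Math. J.}, 97(1):127--153, 1999.

\bibitem{Vaughan}
R.~C. Vaughan.
\newblock On generating functions in additive number theory, {I}.
\newblock In {\em Analytic Number Theory: Essays in Honour of Klaus Roth}, pages 436--448. Cambridge University Press, 2009.

\end{thebibliography}

\end{document}
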